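\documentclass[preprint,pra,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}

\begin{document}

\title{Integrable nonlocal systems with arbitrarily many places}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known integrable multi-place nonlinear Schr\"odinger (NLS) equations couple two or four places. We find integrable NLS equations with any number of places on a ring, and with six, twelve, infinitely many and even densely distributed places on the line. Two classes are classified completely, with no bound on the number of places. A Galilean invariant cubic equation has a higher symmetry if and only if its coefficients come from a bicharacter of two discrete translation groups. An equation with a bilinear self-induced potential has one if and only if its places form a group that preserves the potential in a precise sense. Lax pairs are given for all the integrable cases. Nonsingular $N$-breather solutions are obtained for an $n$-place and an infinite-place equation.
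\end{abstract}

\maketitle

\section{Introduction}

The study of integrable equations that couple distant points began with the model of Ablowitz and Musslimani \cite{AM},
\begin{equation}
iq_t+q_{xx}+2\sigma q^2q^*(-x,t)=0,
\end{equation}
which involves the two places $(x,t)$ and $(-x,t)$. Reverse-time and shifted versions followed \cite{AM2}, and Yang \cite{Yang} derived two-place equations from the Manakov system.

Lou \cite{Lou,Lou2} went from two places to four. He reduced coupled nonlinear Schr\"odinger (NLS) and Kadomtsev-Petviashvili (KP) systems by parity, time reversal and conjugation, and obtained four-place equations with Lax pairs. Recently G\"urses and Pekcan \cite{GP} listed 13 two-place and 10 four-place shifted NLS equations. These works begin with a chosen integrable system, so they give sufficient conditions only. They do not decide how many places an integrable NLS equation can have, or which multi-place equations are integrable.

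We answer both questions for two classes. Let $x\in\X$, where $\X$ is the line $\R$ or the ring $\R/L\Z$. A term $q(x+a)q^*(x+e)q(x+b)$ respects Galilean boosts exactly when $e=a+b$. The general Galilean invariant equation built from such terms is therefore
\begin{equation}
iq_t+q_{xx}+\sum_{a,b\in\X}c(a,b)\,q(x+a)\,q^*(x+a+b)\,q(x+b)=0. \label{classA}
\end{equation}
Here $c(a,b)=c(b,a)$ is complex, and its support is locally finite, i.e., finite in every bounded set. The second class is
\begin{equation}
iq_t+q_{xx}+2Vq=0,\qquad V=\sum_{g,h}m(g,h)\,q^g\,(q^h)^*, \label{classB}
\end{equation}
where the $q^g$ are arbitrary shifted, reflected or time-reversed copies of $q$. It contains Lou's equations with group invariant potentials and their shifted versions.

The main result is that \eqref{classA} is integrable if and only if it has the form
\begin{equation}
iq_t+q_{xx}+2\sigma\sum_{a\in A}\sum_{b\in B}\chi(a,b)\,q(x+a)\,q^*(x+a+b)\,q(x+b)=0. \label{main}
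\end{equation}
Here $\sigma$ is real, $A$ and $B$ are discrete subgroups of $\X$, and $\chi$ is a bicharacter, meaning that $|\chi|=1$ and $\chi$ is multiplicative in each argument. The places are $x+A+B$. Their number is arbitrary on the ring, and they can be dense on the line. For \eqref{classB} we prove that the invariance of the potential, observed by Lou in his examples, is also necessary.

Our starting point is Svinolupov's relation between coupled NLS systems and Jordan pairs \cite{Svi}. The cubic expression in \eqref{main} is known in another context. It is the triple product of the Heisenberg modules over noncommutative tori \cite{Rie}, or Walnut's form of the Gabor frame operator \cite{Wal}, and these modules have been used for sigma-model solitons \cite{DLL}. To our knowledge, the evolution equation \eqref{main} in this generality and the two classifications are new.

Section II sets up the integrability test. Section III contains the classifications and the six-place and twelve-place equations. Exact solutions are constructed in Sec.~IV, and Sec.~V discusses what remains open.

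\section{A general integrability test for multi-place systems}

\subsection{Coupled local systems from multi-place systems}

Let $\mathcal G$ be the group of all maps $g:(x,t)\mapsto(\pm x+x_0,\pm t+t_0)$. For a function $F$ put $F^g=F\circ g$ if $g$ preserves the direction of time, and $F^g=(F\circ g)^*$ otherwise. Then $(F^g)^h=F^{gh}$, and this action commutes with $i\partial_t+\partial_x^2$.

Apply every $g\in\mathcal G$ to a cubic multi-place equation, add the conjugate equations, and regard $u_g=q^g$ and $v_g=(q^g)^*$ as independent fields. This gives a local system
\begin{equation}
iu_t+u_{xx}+\{u,v,u\}=0,\qquad -iv_t+v_{xx}+\{v,u,v\}=0, \label{local}
\end{equation}
of which the original equation is a discrete symmetry reduction. The two brackets are trilinear and symmetric in their outer arguments. For all equations in this paper they map finitely supported vectors to finitely supported vectors.

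We call the multi-place equation \emph{integrable} if \eqref{local} has a higher symmetry
\begin{equation}
u_{g,\tau}=-i\kappa_g(-i\partial_x)^\nu u_g+\cdots,\qquad
v_{g,\tau}=i\kappa'_g(i\partial_x)^\nu v_g+\cdots \label{sym}
\end{equation}
of some order $\nu\ge3$, with nonzero constants $\kappa_g,\kappa'_g$. The dots are formal sums of differential monomials of degrees $3,5,\dots$ that respect the scaling $(u,v)\to(\zeta u,\zeta^{-1}v)$. They have constant coefficients and finitely many terms for each choice of component indices. Commutation is required only up to degree five. This is a weak requirement, but every equation of the form \eqref{classA} or \eqref{classB} that meets it will turn out to have a Lax pair.

\subsection{The Jordan criterion}

\textbf{Criterion.} \emph{The system \eqref{local} has a symmetry \eqref{sym} if and only if}
\begin{equation}
\{w,y,\{u,v,z\}\}-\{u,v,\{w,y,z\}\}=\{\{w,y,u\},v,z\}-\{u,\{y,w,v\},z\} \label{jordan}
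\end{equation}
\emph{holds for all finitely supported vectors, together with the identity in which the two types of field are exchanged. In that case}
\begin{equation}
u_\tau=u_{xxx}+3\{u,v,u_x\},\qquad v_\tau=v_{xxx}+3\{v,u,v_x\} \label{third}
\end{equation}
\emph{is an exact symmetry.}

For finitely many components the criterion is due to Svinolupov \cite{Svi}. We need infinitely many, so we give a proof by the resonance method of Zakharov and Schulman \cite{ZS}.

Let $X_j$ and $Y_j$ be the parts of degree $j$ of the $t$-flow and the $\tau$-flow. We evaluate them on waves $e^{ikx}$ for $u$ and $e^{-ilx}$ for $v$. A cubic term, together with its output, carries wave numbers with $k+k'=l+l'$, and
\[
k^2+k'^2-l^2-l'^2=-2(k-l)(k'-l).
\]
If the term occurs in $X_3$, commutation in degree three requires the corresponding combination of $\nu$th powers, weighted by the four constants $\kappa,\kappa'$, to vanish at $l=k$ and at $l=k'$. Hence these four constants are equal. Their common value factors out of what follows, and we set it to one. Then
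\[
Y_3=\theta X_3,\qquad \theta=\frac{k^\nu+k'^\nu-l^\nu-l'^\nu}{k^2+k'^2-l^2-l'^2}.
\]

In degree five take $u=\sum_{i=1}^3\va_ie^{ik_ix}$ and $v=\sum_{j=1}^2\vb_je^{-il_jx}$, and keep the part of the $u$-equation that is linear in all five vectors. Define $l_3$ by $\sum k_i=\sum l_j$, and put $\Delta_\nu=\sum k_i^\nu-\sum l_j^\nu$. For $\{i,i',i''\}=\{1,2,3\}$ let
\[
T_{ij}=\{\{\va_{i'},\vb_j,\va_{i''}\},\vb_{3-j},\va_i\}\quad(j=1,2),\qquad
T_{i3}=\{\va_{i'},\{\vb_1,\va_i,\vb_2\},\va_{i''}\}.
\]
The commutation condition is
\begin{equation}
4\sum_{i,j=1}^3(\theta_{ij}-\theta'_{ij})T_{ij}=i\Delta_2Y_5. \label{five}
\end{equation}
Here $\theta_{ij}$ is the value of $\theta$ at the bracket of $T_{ij}$ that carries $k_{i'},k_{i''},l_j$, and $\theta'_{ij}$ is its value at the other bracket.

On the quadric $\Delta_2=0$, the difference $\prod(z-k_i)-\prod(z-l_j)$ is a constant $d$, so $\prod_i(l_j-k_i)=d$ for every $j$. Where $d\neq0$ we get
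\[
\theta_{ij}-\theta'_{ij}=\frac{\Delta_\nu}{-2(k_{i'}-l_j)(k_{i''}-l_j)}=\frac{\Delta_\nu}{2d}\,(k_i-l_j).
\]
The quadric has rank four in the hyperplane $\sum k_i=\sum l_j$. It is therefore irreducible and spans the hyperplane. The product $d\Delta_\nu$ does not vanish identically on it, because $k=(0,0,1)$ gives $\Delta_\nu=-\nu d+O(d^2)$.

Thus \eqref{five} forces $\sum(k_i-l_j)T_{ij}=0$ on the whole hyperplane. This says that all row sums and all column sums of $(T_{ij})$ are equal. Equality of row $i$ and column 1 is \eqref{jordan} with $(w,y,u,v,z)=(\va_i,\vb_1,\va_{i'},\vb_2,\va_{i''})$. The $v$-equation gives the exchanged identity.

Conversely, \eqref{jordan} equates each row sum with the first two column sums, and hence with the third. For $\nu=3$ we have $\theta=\frac32(k+k')$ and $\theta_{ij}-\theta'_{ij}=\frac32(l_j-k_i)$. Then \eqref{five} holds with $Y_5=0$, and the resulting flow is \eqref{third}. \hfill$\square$

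\subsection{The matrix AKNS system}

By associativity, the matrix brackets $\{Q,R,Q'\}=QRQ'+Q'RQ$ satisfy \eqref{jordan}. They give the Ablowitz-Kaup-Newell-Segur (AKNS) system
\begin{equation}
iQ_t+Q_{xx}+2QRQ=0,\qquad -iR_t+R_{xx}+2RQR=0, \label{akns}
\end{equation}
which has the standard Lax pair \cite{FK,TW}
\begin{equation}
\Psi_x=\begin{pmatrix}-i\lambda&Q\\-R&i\lambda\end{pmatrix}\Psi,\qquad
\Psi_t=\begin{pmatrix}-2i\lambda^2+iQR&2\lambda Q+iQ_x\\-2\lambda R+iR_x&2i\lambda^2-iRQ\end{pmatrix}\Psi. \label{lax}
\end{equation}
Every Lax pair below is \eqref{lax} with explicit, possibly infinite, matrices $Q$ and $R$.

\section{$n$-place and infinite-place nonlocal integrable systems}

\subsection{Galilean invariant NLS systems}

\textbf{Theorem 1.} \emph{Equation \eqref{classA} is integrable if and only if it has the form \eqref{main}. It then has the Lax pair \eqref{lax} with}
\begin{equation}
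Q_{ab}=\chi^*(a,b)\,q(x+a+b,t)\quad(a\in A,\ b\in B),\qquad R=\sigma Q^\dagger, \label{Qab}
\end{equation}
\emph{and infinitely many conserved quantities.}

Solutions are understood to be smooth and, on the line, of Schwartz class. Then $Q$ has uniformly summable rows and columns, so it is a bounded operator from $\ell^2(B)$ to $\ell^2(A)$. We leave aside the linear case $c=0$. The proof has six steps.

\medskip
(I) \textbf{Sufficiency.} The bicharacter property gives
\[
\chi^*(a_0,b_0+b)\,\chi(a_0+a,b_0+b)\,\chi^*(a_0+a,b_0)=\chi^*(a_0,b_0)\,\chi(a,b).
\]
So the $(a_0,b_0)$ entry of the first equation in \eqref{akns} is $\chi^*(a_0,b_0)$ times \eqref{main} at the point $x+a_0+b_0$. The second equation is $\sigma$ times the adjoint of the first.

In the same way, $Q_{ab}=\chi^*(a,b)u_{g+a+b}$ and $R_{ba}=\sigma\chi(a,b)v_{g+a+b}$ turn the brackets of \eqref{local} into the matrix brackets. The $(0,0)$ entry of the matrix identity \eqref{jordan} is then component $g$ of the required one. Only translations $g\in\X$ need be considered, since the rest of \eqref{local} consists of copies or conjugate copies of this part.

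\medskip
(II) \textbf{Conserved quantities.} Define
\[
\Gamma_1=R,\qquad \Gamma_{j+1}=\Gamma_{j,x}+\sum_{i=1}^{j-1}\Gamma_iQ\Gamma_{j-i}.
\]
The Riccati form of \eqref{lax} shows, as for finite matrices \cite{TW}, that $(Q\Gamma_j)_t$ is an $x$-derivative plus a sum of commutators. All the terms lie in the algebra generated by the matrices $(\partial_x^rQ)(\partial_x^sR)$, so we only need a trace on this algebra.

Its elements decay rapidly off the diagonal. For $a_0\in A$ and $b\in B$ they satisfy
\[
F_{a+a_0,a'+a_0}(x)=F_{aa'}(x+a_0),\qquad F_{aa'}(x+b)=\chi(a-a',b)F_{aa'}(x).
\]
Put $\mathrm{Tr}\,F=\int_{\X/B}F_{00}\,dx$. The function $F_{0a}(x)G_{a0}(x)$ is $B$-periodic and equals $G_{0,-a}F_{-a,0}$ evaluated at $x+a$. Integrating and summing over $a$ gives $\mathrm{Tr}\,FG=\mathrm{Tr}\,GF$. Also $\mathrm{Tr}\,F_x=0$. Hence
\begin{equation}
I_j=\mathrm{Tr}\,Q\Gamma_j=\sigma\int_\X q\,\partial_x^{j-1}q^*\,dx+\text{terms of higher degree},\qquad j\ge1,
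\end{equation}
are conserved. Their quadratic parts are independent.

\medskip
(III) \textbf{The functional equation.} Now assume that \eqref{classA} is integrable. On basis vectors the bracket is $\{e_p,e_m,e_r\}=c(m-p,m-r)e_{p+r-m}$, and the second bracket has $c^*$ in place of $c$. Put $w,y,u,v,z$ at the positions $r-a,\ r,\ s-b,\ s,\ 0$. Then \eqref{jordan} reads
\begin{align}
&c(b,s)c(a,r+b)-c(a,r)c(b,s+a)\nonumber\\
&\qquad=c(a,r-s+b)c(a+b,s)-c^*(-a,r-s-a)c(a+b,s+a). \label{J}
\end{align}
Let $K(a)=c(a,0)$. Setting $a=b=0$ shows that $K$ is real. The special cases $a=0$, $b=0$ and $b=s$ are
\begin{align}
&c(b,s)\,[K(r+b)-K(r)-K(r-s+b)+K(r-s)]=0, \label{J1}\\
&c(a,r)[K(s)-K(s+a)]=c(a,r-s)c(a,s)-c^*(-a,r-s-a)c(a,s+a), \label{J2}\\
&c(s,s)c(a,r+s)+c^*(-a,r-s-a)c(a+s,a+s)=2c(a,r)c(s,s+a). \label{J3}
\end{align}

We shall use Euclid's algorithm, whose moves are $(a,s)\mapsto(s,a)$ and $(a,s)\mapsto(a,s\pm a)$. If $a$ and $s$ generate a discrete subgroup of $\X$, the moves lead to a pair $(g,0)$, where $g$ generates that subgroup. Otherwise they produce infinitely many pairs in a bounded set.

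If $c(a,a)=0$, then \eqref{J2} with $r=s=0$ gives $K(a)\in\{0,K(0)/2\}$. If $c(a,a)\ne0$, then \eqref{J1} gives $K(a)+K(-a)=2K(0)$, and \eqref{J2} with $r=a$, $s=0$ gives $K(0)+K(-a)=2K(a)$. Hence $K(a)=K(0)$ in that case.

Suppose that $K(0)=0$. Then $K\equiv0$, and \eqref{J2} with $r=2s$ becomes
\[
c(a,s)^2=c^*(-a,s-a)\,c(a,s+a).
\]
So the support of $c$ is mapped into itself by $(a,s)\mapsto(a,s+a)$ and by $(a,s)\mapsto(-a,s-a)$. Applying the second map, the first, and the second again gives $(a,s-a)$. The support is thus invariant under Euclid's moves. Being nonempty and locally finite, it contains a pair $(g,0)$, which contradicts $K\equiv0$.

Therefore $\sigma=K(0)/2$ is real and nonzero. We divide $c$ by $\sigma$, which preserves \eqref{J}. Now $K$ takes values in $\{0,1,2\}$, the usual Peirce eigenvalues of Jordan theory \cite{Neh}, and $K(a)=2$ exactly when $c(a,a)\ne0$. For such $a$, \eqref{J1} makes the bounded sequence $K(r+ja)$ affine in $j$, hence constant. So
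\[
D=\{a:K(a)=2\}
\]
is the group of periods of $K$.

\medskip
(IV) \textbf{Reality.} We claim that
\begin{equation}
c^*(-a,r)=c(a,r). \label{real}
\end{equation}
Equation \eqref{J3} with $s=-a$ gives
\begin{equation}
c(-a,-a)c(a,r-a)+2c^*(-a,r)=2K(-a)c(a,r). \label{J4}
\end{equation}
For $a\notin D$ this says $c^*(-a,r)=K(-a)c(a,r)$, and likewise with $-a$ in place of $a$. Either $K(a)=K(-a)=1$, or both $c(\pm a,\cdot)$ vanish. In both cases \eqref{real} holds.

For $a\in D$, \eqref{J2} with $r=s$ gives $2c(a,s)=c^*(-a,-a)c(a,s+a)$. Then \eqref{J4} shows that $c^*(-a,r)$ is a multiple of $c(a,r)$, with a factor independent of $r$. Setting $r=0$ shows that the factor is one.

\medskip
(V) \textbf{The two groups.} Put $E(a,s)=|c(a,s)|^2-K(a)K(s)$. By \eqref{real}, equation \eqref{J2} with $r=0$ says that $E(a,s+a)=E(a,s)$. The function $E$ is symmetric and has locally finite support. Euclid's algorithm therefore gives
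\begin{equation}
|c(a,s)|^2=K(a)K(s)+K(g)[K(g)-2], \label{mod}
\end{equation}
where the last term is omitted if $a$ and $s$ do not generate a discrete group. In particular, $K$ determines $|c|$.

Let $S$ be the support of $K$. If $K(a)=1$, then $E(a,ja)=E(a,0)=-1$, so $K(ja)\ge1$ for all $j\in\Z$. Hence $S$ contains the cyclic group generated by any of its elements. We now find discrete subgroups $A$ and $B$ with
\begin{equation}
K=\one_A+\one_B, \label{KAB}
\end{equation}
where $\one$ denotes an indicator function.

If $S=D$, take $A=B=D$. Otherwise choose a point where $K=1$, and let $A$ be a maximal subgroup inside $S$ that contains it. Local finiteness shows that $A$ exists and is cyclic. Its generator $\alpha$ has $K(\alpha)=1$. Moreover $D\subset A$, because $A+D\subset S$.

Let $b\in S\setminus A$. If $c(\alpha,b)$ vanished, \eqref{mod} would show that $\alpha$ and $b$ generate a cyclic group with $K(g)=1$. That group would lie in $S$, against the maximality of $A$. So $c(\alpha,b)\ne0$, and by \eqref{J1} the function $K(r+\alpha)-K(r)$ has period $b$.

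This function is also $D$-periodic, and it equals $-1$ at $r=0$. Let $B$ be the group generated by $D$ and $S\setminus A$. Then
\[
K(r)=K(r+\alpha)+1\qquad(r\in B).
\]
It follows that $B\subset S$ and $A\cap B=D$. Since $S=A\cup B$, this proves \eqref{KAB}.

By step (I), the function $\one_{A\times B}+\one_{B\times A}$ solves \eqref{J}, and it has the same $K$. Consequently
\begin{equation}
|c|=\one_{A\times B}+\one_{B\times A}, \label{absc}
\end{equation}
and $|c|$ itself solves \eqref{J}.

\medskip
(VI) \textbf{The phase.} Put $\chi=c/|c|$ on $A\times B$, so that $\chi(s,0)=1$. Fix $s\in A$. We show that $\chi(s,\cdot)$ is a character of $B$.

Case 1. $B\not\subset A$. Let $a$ generate $B$, so that $a\notin A$, and let $b\in B$. Equation \eqref{J} with $r=-b$ is
\[
c(b,s)-c(a,-b)c(b,s+a)=c^*(a,s)c(a+b,s)-c(a,-a-b-s)c(a+b,s+a).
\]
Write it as $z_1-z_2=z_3-z_4$. By \eqref{absc}, $z_1z_3\ne0$. Also $z_2\ne0$ requires $b\in A$, and $z_4\ne0$ requires $a+b\in A$, so one of them vanishes. Since $|c|$ solves \eqref{J}, we have $|z_1|-|z_2|=|z_3|-|z_4|$. This is equality in the triangle inequality, so $z_1$ and $z_3$ have the same phase. Thus $\chi(s,a+b)=\chi(s,a)\chi(s,b)$, which suffices because $a$ generates $B$.

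Case 2. $B\subset A$ and $s\notin B$. Use \eqref{J2} with $(a,s)$ replaced by $(s,b)$, where $r,b\in B$. Here $K(b)-K(b+s)=1$ and $c(s,b+s)=0$. Hence $c(s,r)=c(s,r-b)c(s,b)$.

Case 3. $B\subset A$ and $s\in B$. Use \eqref{J3} with the same replacement. Every factor has modulus two, so the three products have the same phase. Hence $\chi(s,r+b)/\chi(s,r)$ is independent of $r\in B$, and it equals $\chi(s,b)$.

This step used only properties that are symmetric in $A$ and $B$. So $\chi$ is a character in its first argument too. Restoring $\sigma$, we obtain
\[
c(a,b)=\sigma\left[\chi(a,b)\one_{A\times B}(a,b)+\chi(b,a)\one_{B\times A}(a,b)\right],
\]
which is \eqref{main}. \hfill$\square$

\medskip
Example 1. Take $A=\{0\}$ and let $B$ be generated by $\beta>0$. Then
\begin{equation}
iq_t+q_{xx}+2\sigma q\sum_{b\in B}|q(x+b,t)|^2=0. \label{comb}
\end{equation}
On a ring with $L=n\beta$ this equation has exactly $n$ places, for any $n$, odd or even. It is the $n$-component Manakov system on an arc of length $\beta$, with the components permuted cyclically at the ends. On the line it is an infinite-place equation, namely the Hartree equation whose kernel is a Dirac comb.

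Example 2. On the line, two nontrivial groups give
\begin{equation}
iq_t+q_{xx}+2\sigma\sum_{m,n\in\Z}e^{i\vartheta mn}\,q(x+m\alpha)\,q^*(x+m\alpha+n\beta)\,q(x+n\beta)=0, \label{dense}
\end{equation}
with arbitrary $\alpha,\beta>0$ and real $\vartheta$. If $\alpha/\beta$ is irrational, the places are dense in $\R$.

By Theorem 1, the only nonlinear integrable equations \eqref{classA} on the line are the local NLS equation, \eqref{comb} and \eqref{dense}.

\subsection{NLS systems with multi-place potentials}

We turn to \eqref{classB}, where $g$ and $h$ range over all of $\mathcal G$ and $V\ne0$.

\textbf{Theorem 2.} \emph{Equation \eqref{classB} is integrable if and only if}
\begin{equation}
V^g=V\quad\text{and}\quad V^h=V^*\qquad\text{whenever } m(g,h)\ne0. \label{inv}
\end{equation}
\emph{In that case its places form the group $G=\{g:V^g=V\text{ or }V^g=V^*\}$. With $H=\{g:V^g=V\}$ and $r=\sum_hm(1,h)(q^h)^*$, it has the Lax pair \eqref{lax}, where $Q$ is the row $(q^k)_{k\in H}$ and $R$ is the column $(r^k)_{k\in H}$.}

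The identities here are identities of coefficients. The sums converge, for example, if $q$ is of Schwartz class, $r$ is a finite sum, and $G$ is discrete and contains no element that translates time.

\medskip
(I) \textbf{Sufficiency.} Let $V_g(u,v)$ and $W_g(u,v)$ be the bilinear forms given by $V^g$ and $(V^g)^*$. The brackets are
\[
\{w,y,z\}_g=V_g(w,y)z_g+V_g(z,y)w_g,\qquad
\{y,w,v\}_h=W_h(w,y)v_h+W_h(w,v)y_h.
\]
Fix a component $o$. In steps (I) and (II), $m$ denotes the matrix of $V_o$, and we put $\tilde V_g=V_g-V_o$ and $\tilde W_h=W_h-V_o$. Identity \eqref{jordan} is symmetric in $u$ and $z$, so we may take $z=u$. Its component $o$ is then
\begin{equation}
w_oS_0=u_o(S_1-S_2), \label{SS}
\end{equation}
where
\begin{align*}
S_0&=\sum m(g,h)\,\tilde V_g(u,v)\,u_gy_h,\\
S_1&=\sum m(g,h)\,[\tilde V_g(w,y)u_g+\tilde V_g(u,y)w_g]\,v_h,\\
S_2&=\sum m(g,h)\,u_g\,[\tilde W_h(w,y)v_h+\tilde W_h(w,v)y_h].
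\end{align*}
Condition \eqref{inv}, transported by $o$, makes all three sums vanish. The exchanged identity follows by conjugation.

\medskip
(II) \textbf{Necessity.} Equation \eqref{SS} implies that $S_0=u_o\phi(u,v,y)$ and $S_1-S_2=w_o\phi(u,v,y)$ for a trilinear form $\phi$. Polarizing $S_0$ gives $S_1=w_o\phi(u,y,v)+u_o\phi(w,y,v)$. At $w=u$ we obtain
\[
S_2=u_o[2\phi(u,y,v)-\phi(u,v,y)].
\]
Since $S_2$ is symmetric in $y$ and $v$, so is $\phi$. For general $w$ it follows that $S_2=u_o\phi(w,v,y)$.

We write indices in place of the corresponding basis vectors. The relations just found are
\begin{align}
&\phi(g,h,b)=m(g,b)\tilde V_g(o,h)=m(g,h)\tilde V_g(o,b), \label{P0}\\
&m(g,b)\tilde V_g(k,h)+m(k,b)\tilde V_k(g,h)=0\qquad(g,k\ne o), \label{P1}\\
&m(g,h)\tilde W_h(k,b)+m(g,b)\tilde W_b(k,h)=\delta_{go}\,m(k,b)\tilde V_k(o,h). \label{P2}
\end{align}
Take $k=g$ in \eqref{P1}. It shows that if row $g$ of $V_o$ is nonzero, then it equals row $g$ of $V_g$. For $g=o$ this is trivial.

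Next take $b=h$ in \eqref{P2}, and suppose that column $h$ of $V_o$ is nonzero. If the column has a nonzero entry with $g\ne o$, choose that $g$. Otherwise choose $g=o$. The right side vanishes in both cases, in the second because $\tilde V_o=0$. So column $h$ of $V_o$ equals column $h$ of $W_h$. The exchanged identity gives the same two statements for the rows and columns of $W_o$.

It follows that $V_g(g,h)=W_h(g,h)$ for all $g,h$. Call this number $n(g,h)$, and join row $g$ to column $h$ by an edge when $n(g,h)\ne0$. We have shown that each $V_o$ and each $W_o$ is the restriction of $n$ to a union of connected components of this graph. Moreover, $V_g$ contains the component of row $g$, and $W_b$ contains the component of column $b$.

Let $m(g,b)\ne0$. The forms $V_o$, $V_g$ and $W_b$ agree on the component of the edge $(g,b)$. Let $(k,h)$ be an edge of another component, so that $m(g,h)=m(k,b)=0$. Then \eqref{P2} gives $\tilde W_b(k,h)=0$. Also $\tilde V_g(k,h)=0$: this is trivial for $g=o$, follows from \eqref{P0} for $k=o$, and follows from \eqref{P1} otherwise. Hence $V_g=W_b=V_o$. For $o=1$ this is \eqref{inv}.

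\medskip
(III) \textbf{The group and the Lax pair.} The set $H$ is a group, $H'=\{h:V^h=V^*\}$ is a coset of it, and $G=H\cup H'$ is a group. By \eqref{inv}, the support of $m$ lies in $H\times H'$. It is invariant under $(g,h)\mapsto(gk,hk)$ for $k\in H$. So every element of $G$ occurs as a place, and
\[
V=\sum_{k\in H}q^kr^k=QR.
\]
Each $q^k$ solves $iu_t+u_{xx}+2Vu=0$. Each $(q^h)^*$ with $h\in H'$ solves $-iv_t+v_{xx}+2Vv=0$, and hence so does each $r^k$. These equations are \eqref{akns}. \hfill$\square$

\medskip
Every discrete group $G\subset\mathcal G$ occurs, as the choice $V=\sigma\sum_{g\in G}|q^g|^2$ shows. On the ring this includes all cyclic and dihedral groups, with or without time reversal. On the line it includes the seven frieze groups.

A finite group of isometries of $\R$ has at most two elements. Applying this to $x$ and to $t$ gives a sharp bound: \emph{an integrable equation \eqref{classB} on the line has one, two, four or infinitely many places.} So Lou's four places are the largest finite number in this class on the line.

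\subsection{Six-place and twelve-place NLS systems on the line}

Outside the two classes, a finite number of places larger than four is possible on the line. Let $p$ and $s$ be the even and odd parts of $q$ in $x$, and put $p_\pm=p(x\pm a,t)$ with $a\ne0$. Let a tilde denote either complex conjugation or the substitution $t\to-t$. Consider
\begin{equation}
iq_t+q_{xx}+2\sigma\left[p^2\tilde p+(p_+\tilde p_++p_-\tilde p_-)s+p_+p_-\tilde s\right]=0. \label{six}
\end{equation}
Reflection of $x$ exchanges $p_+$ and $p_-$. So the first term in the bracket is even and the others are odd. Separating the two parts shows that \eqref{six} is equivalent to \eqref{akns} with
\[
Q=\begin{pmatrix}p_+&s\\0&p_-\end{pmatrix},\qquad R=\sigma\tilde Q,
\]
where the tilde acts on each entry. Hence \eqref{six} has the Lax pair \eqref{lax}. In the associated local system, every even or odd component belongs to a closed subsystem of this matrix form, so \eqref{jordan} holds as well.

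With conjugation, \eqref{six} involves the six places $\pm x$, $\pm(x+a)$ and $\pm(x-a)$. With time reversal it involves twelve.

\section{Exact solutions of $n$-place and infinite-place NLS systems}

\subsection{Multiple breather solutions}

We solve \eqref{comb} with $\sigma=1$ on the line and on the ring together. The tool is the binary Darboux transformation \cite{MS}. Similar constructions give the breathers of the Manakov system on plane waves \cite{FMMW}.

Put $\eta=2\pi/\beta$ and $e(k)=\exp(ikx-ik^2t)$. Choose an amplitude $f(k)$ supported in $|k-k_0|<\eta/2$. On the line, $f$ is smooth with compact support, and we set $d\mu=\eta|f|^2dk$. On the ring, $k$ runs over $(2\pi/L)\Z$, the integral $\int dk$ means a sum, and $\mu$ has mass $n|f(k)|^2$ at $k$. No two wave numbers in the support differ by a nonzero multiple of $\eta$. So Parseval's identity gives
\begin{equation}
\sum_{b\in B}\Big|\int f(k)\psi(x+b,k)\,dk\Big|^2=\int|\psi(x,k)|^2d\mu(k) \label{pars}
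\end{equation}
whenever $\psi(x+\beta,k)=e^{ik\beta}\psi(x,k)$.

Assume that $\mu$ is symmetric about $k_0$ and that $\rho=\int d\mu>N^2\eta^2/4$. For each $j=1,\dots,N$ there is a $\gamma_j>0$ with
\begin{equation}
\int\frac{d\mu(k)}{(j\eta/2)^2-(k-k_0+i\gamma_j)^2}=1. \label{disp}
\end{equation}
Indeed, the left side is real and continuous, exceeds one at $\gamma_j=0$, and tends to zero at infinity. With arbitrary nonzero constants $c_j^\pm$, define
\[
p_j^\pm=k_0\pm j\eta/2-i\gamma_j,\qquad \varphi_j=c_j^+e(p_j^+)+c_j^-e(p_j^-),\qquad \varphi=(\varphi_1,\dots,\varphi_N),
\]
and
\[
M=\int_{-\infty}^x\varphi^\dagger\varphi\,dx,\qquad w(k)=\int_{-\infty}^x\varphi^\dagger e(k)\,dx .
\]
These integrals are finite sums of exponentials.

\textbf{Theorem 3.} \emph{The function}
\begin{equation}
q=e^{2i\rho t}\int f(k)\left[e(k)-\varphi M^{-1}w(k)\right]dk \label{breather}
\end{equation}
\emph{solves \eqref{comb} with $\sigma=1$. It is smooth for all $x,t$, is of Schwartz class on the line, and satisfies}
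\begin{equation}
\sum_{b\in B}|q(x+b,t)|^2=\rho+(\ln\det M)_{xx}. \label{intensity}
\end{equation}

The $\varphi_j$ are linearly independent, so the Gram matrix $M$ is positive definite and \eqref{breather} has no singularities. Put $y=\varphi M^{-1}$, $\psi=e-yw$ and $U=(y\varphi^\dagger)_x=(\ln\det M)_{xx}$.

The shift $x\to x+\beta$ multiplies each $\varphi_j$ by a constant. Hence $e^{-ikx}\psi$ is $\beta$-periodic, and \eqref{pars} applies. This also gives periodicity on the ring, and rapid decay on the line after integration by parts in $k$.

Let $\mathcal L=i\partial_t+\partial_x^2$. From $\mathcal L\varphi=\mathcal Le=0$ we get $\mathcal LM=2\varphi_x^\dagger\varphi$ and $\mathcal Lw=2\varphi_x^\dagger e$. Applying $\mathcal L$ to $yM=\varphi$ gives $\mathcal Ly=-2Uy$, and then $\mathcal L\psi=-2U\psi$. So $\mathcal Lq+2(\rho+U)q=0$, and only \eqref{intensity} remains to be proved.

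Equation \eqref{disp} says that $p+\int d\mu(k)/(k-p)$ takes the same value $\lambda_j$ at $p=p_j^+$ and at $p=p_j^-$. Put $\Lambda=i\,\mathrm{diag}(\lambda_j)$ and $h=\int we^*d\mu$. Integrating the exponentials gives
\[
h^\dagger=\varphi\Lambda-\varphi_x.
\]
The matrix $W=\int ww^\dagger d\mu$ satisfies $W_x=\varphi^\dagger h^\dagger+h\varphi$ and vanishes at $x=-\infty$. Therefore $W=M\Lambda+\Lambda^\dagger M-\varphi^\dagger\varphi$. The terms with $\Lambda$ now cancel in
\[
\int|\psi|^2d\mu=\rho-yh-h^\dagger y^\dagger+yWy^\dagger
=\rho+y\varphi_x^\dagger+\varphi_xy^\dagger-(y\varphi^\dagger)^2=\rho+U.
\]
With \eqref{pars}, this proves \eqref{intensity}. \hfill$\square$

For $N=1$, $k_0=0$ and $c_1^\pm=1$, formula \eqref{intensity} becomes
\begin{equation}
\sum_{b\in B}|q(x+b,t)|^2=\rho+\partial_x^2\ln\left[\cosh(2\eta\gamma_1t)+\cos\delta\,\cos(\eta x-\delta)\right],
\end{equation}
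where $\delta=\arctan(\eta/2\gamma_1)$. This has the form of the Akhmediev breather \cite{AK}. On the line, however, $q$ itself is localized, has finite mass, and contains a free function.

\subsection{Solutions of the equation with dense places}

Take \eqref{dense} with $\vartheta=0$ and $\alpha/\beta$ irrational, and put $\xi=2\pi/\alpha$. For $q=\int\hat q(k,t)e^{ikx}dk$, Poisson summation gives
\[
i\hat q_t-k^2\hat q+2\sigma\xi\eta\sum_{m,n}\hat q(k+n\eta)\,\hat q^*(k+m\xi+n\eta)\,\hat q(k+m\xi)=0.
\]
Let $\hat q$ be supported in the intervals $I+m\xi+n\eta$, with $0\le m<N_1$ and $0\le n<N_2$. Since $\xi/\eta$ is irrational, these intervals are disjoint when $I$ is short enough. For short $I$, two of their points that differ by a multiple of $\xi$ also have the same $n$ and the same position in $I$, and similarly for $\eta$ and $m$.

This support is then preserved. For each $k\in I$ the matrix $Z_{mn}=\hat q(k+m\xi+n\eta,t)$ obeys the closed system
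\begin{equation}
i\dot Z_{mn}=(k+m\xi+n\eta)^2Z_{mn}-2\sigma\xi\eta\,(ZZ^\dagger Z)_{mn}.
\end{equation}
It conserves $\mathrm{tr}\,ZZ^\dagger$. Hence all smooth data compactly supported in these intervals give global Schwartz solutions of \eqref{dense}.

For $N_1=N_2=2$ put
\[
Z_{mn}=\tfrac12e^{-i\omega_{mn}t}\left[z_++(-1)^{m+n}z_-\right],\qquad
\omega_{mn}=(k+m\xi+n\eta)^2-\tfrac12(-1)^{m+n}\xi\eta .
\]
The frequency $\omega_{mn}$ is a function of $m$ plus a function of $n$, so the phases factor out of the cubic term. We are left with
\[
i\dot z_\pm=\tfrac12\xi\eta\left(z_\mp-4\sigma|z_\pm|^2z_\pm\right).
\]
These are the equations of the nonlinear coupler, which are solved by Jacobi elliptic functions \cite{Jen}. The solution describes four wave packets that exchange power and never generate other frequencies.

\section{Summary and discussions}

Integrability does not limit a nonlocal NLS equation to four places. Every finite number occurs on the ring. Six, twelve and infinitely many places occur on the line, where the places may even be dense. For the classes \eqref{classA} and \eqref{classB}, Theorems 1 and 2 give necessary and sufficient conditions. In both classes a single higher symmetry, required only up to degree five, forces a group structure on the places and yields a Lax pair. Nonsingular breathers of every order have been constructed for the focusing equation \eqref{comb}.

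Several problems are not settled here. Equation \eqref{six} shows that cubic equations with reflections have integrable cases outside our two classes, and these have not been classified. We have not treated the corresponding problem for the multi-place KP equations of \cite{Lou}. Finally, the inverse scattering transform for \eqref{dense} with irrational $\alpha/\beta$, and its global solvability for general data, remain open.

\begin{thebibliography}{99}
\bibitem{AM} M. J. Ablowitz and Z. H. Musslimani, Phys. Rev. Lett. \textbf{110}, 064105 (2013).
\bibitem{AM2} M. J. Ablowitz and Z. H. Musslimani, Stud. Appl. Math. \textbf{139}, 7 (2017); Phys. Lett. A \textbf{409}, 127516 (2021).
\bibitem{Yang} J. Yang, Phys. Rev. E \textbf{98}, 042202 (2018); arXiv:1807.02185.
\bibitem{Lou} S. Y. Lou, \emph{Multi-place nonlocal systems}, arXiv:1901.02828 (2019).
\bibitem{Lou2} S. Y. Lou, \emph{Multi-place physics and multi-place nonlocal systems}, Commun. Theor. Phys. \textbf{72}, 057001 (2020).
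\bibitem{GP} M. G\"urses and A. Pekcan, \emph{Multi-place shifted nonlocal reductions of a multi-component AKNS system}, arXiv:2605.08926 (2026).
\bibitem{Svi} S. I. Svinolupov, \emph{Generalized Schr\"odinger equations and Jordan pairs}, Commun. Math. Phys. \textbf{143}, 559 (1992).
\bibitem{Rie} M. A. Rieffel, Canad. J. Math. \textbf{40}, 257 (1988).
\bibitem{Wal} D. F. Walnut, J. Math. Anal. Appl. \textbf{165}, 479 (1992).
\bibitem{DLL} L. Dabrowski, G. Landi and F. Luef, \emph{Sigma-model solitons on noncommutative spaces}, arXiv:1501.02331 (2015).
\bibitem{ZS} V. E. Zakharov and E. I. Schulman, Physica D \textbf{4}, 270 (1982).
\bibitem{FK} A. P. Fordy and P. P. Kulish, Commun. Math. Phys. \textbf{89}, 427 (1983).
\bibitem{TW} T. Tsuchida and M. Wadati, J. Phys. Soc. Jpn. \textbf{67}, 1175 (1998).
\bibitem{Neh} E. Neher, \emph{Jordan Triple Systems by the Grid Approach}, Lecture Notes in Mathematics 1280 (Springer, Berlin, 1987).
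\bibitem{MS} V. B. Matveev and M. A. Salle, \emph{Darboux Transformations and Solitons} (Springer, Berlin, 1991).
\bibitem{FMMW} M. G. Forest, D. W. McLaughlin, D. J. Muraki and O. C. Wright, J. Nonlinear Sci. \textbf{10}, 291 (2000).
\bibitem{AK} N. N. Akhmediev and V. I. Korneev, Theor. Math. Phys. \textbf{69}, 1089 (1986).
\bibitem{Jen} S. M. Jensen, IEEE J. Quantum Electron. \textbf{18}, 1580 (1982).
\end{thebibliography}

\end{document}
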